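\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
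\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

\title{\textbf{How Many Ways Are There to Slice a Polytope?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandenburg, De Loera and Meroni proved that a $d$-polytope with $n$ vertices has $O(n^{2d+1}2^d)$ combinatorial types of hyperplane sections. We show that for every fixed $d\ge4$ the maximum number of types is
$2^d\binom nd+2^{d-2}\binom n{d-2}+2^{d-4}\binom n{d-4}+\cdots$,
up to an additive error $O(n^2)$. The same sum is correct up to a factor $1-O(n^{-2})$, uniformly in the range $4\le d\le n-3$, and this range cannot be enlarged. The proofs construct polytopes for which a slice, as an abstract polytope, almost always determines the position of every vertex relative to the hyperplane. We also prove the three conjectures of the same authors on the hardness of finding optimal slices, projections and halfspace sections.
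\end{abstract}

\section{Introduction}

How many different polytopes can a hyperplane cut out of a given polytope? For the $3$-dimensional cube the answer is six: a point, a segment, and the polygons with three to six sides. A \emph{slice} of a polytope is a nonempty intersection with an affine hyperplane. We write $\tau_d(n)$ for the largest number of combinatorial types of slices of a $d$-polytope with $n$ vertices. In this article we determine $\tau_d(n)$ up to terms of lower order.

Brandenburg, De Loera and Meroni \cite{BDM25} divided the space of hyperplanes into chambers on which the type of the slice is constant. They deduced that $\tau_d(n)=O(n^{2d+1}2^d)$ \cite[Theorem 1.2]{BDM25}, and they obtained algorithms for optimal slices that run in polynomial time in fixed dimension \cite[Theorem 1.3]{BDM25}. Later work has treated the enumeration and reconstruction of slices of cubes \cite{BM25,BCGMP26}, the possible numbers of vertices of slices \cite{DLT24}, and the information that slices carry about the polytope \cite{BBBP26}.

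\medskip
\noindent{\bf Our contributions.}
Our main result gives matching upper and lower bounds in terms of
\[
N_d(n)=\sum_{i=0}^{\lfloor d/2\rfloor}2^{d-2i}\binom{n}{d-2i}.
\]

\begin{theorem}\label{thm:main}
The maximum number of combinatorial types of slices satisfies the following.
\begin{enumerate}
\item For every fixed $d\ge4$,
\[ N_d(n)-O(n^2)\ \le\ \tau_d(n)\ \le\ N_d(n)-n. \]
\item There is an absolute constant $C$ such that, for all $d\ge4$ and all $n\ge d+3$,
\[ \Big(1-\frac{C}{n^2}\Big)N_d(n)\ \le\ \tau_d(n)\ \le\ N_d(n). \]
\end{enumerate}
\end{theorem}

For example, $\tau_4(n)=16\binom n4+O(n^2)$ and $\tau_5(n)=32\binom n5+8\binom n3+O(n^2)$. Both hypotheses in (ii) are needed: for $d\le3$, and for $n\le d+2$, the ratio $\tau_d(n)/N_d(n)$ tends to zero (Remark~\ref{rmk:range}). The lower bounds come from the three constructions in Table~\ref{tab:overview}.

\begin{table}[ht]
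\centering\small
{\def\arraystretch{1.4}
\begin{tabular}{c|c|c|c}
\textbf{Range}&\textbf{Starting point}&\textbf{Symmetry is broken by}&\textbf{Proofs in}\\\hline
$d\ge4$ fixed&free sum with a polygon&vertices with prescribed signs&Section~\ref{sec:fixed}\\
$d\ge18$, $n\ge d+4$&cyclic polytope&one stellar subdivision&Section~\ref{sec:cyclic}\\
$n=d+3$ large&regular Gale diagram&three or four extra vectors&Section~\ref{sec:gale}
\end{tabular}}
\caption{The polytopes used for the lower bounds.}\label{tab:overview}
\end{table}

Let us separate what was known from what is new. The type of a slice is constant on each face of the arrangement of $n$ hyperplanes dual to the vertices. This arrangement is used in \cite{BBBP26,BDM26}, and for cubes in \cite{BM25}. The classical count of its faces \cite{Buc43,Zas75} gives the upper bound $N_d(n)=O(n^d)$, for which we claim no novelty. The new part of Theorem~\ref{thm:main} is the lower bound. The only earlier lower bound for general $n$ that we know of is linear in $n$; it follows from the list of vertex numbers of slices of cyclic polytopes in \cite{DLT24}. The difficulty is that a slice carries no labels, so different faces of the arrangement often give isomorphic slices. We show that such coincidences can be almost entirely avoided. Our first construction is a perturbed free sum. It was observed in \cite{BBBP26} that perturbing a bipyramid can create new slices.

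Theorem~\ref{thm:main} also settles the size of the decompositions in \cite[Theorem 1.1]{BDM25}. For fixed $d\ge4$, the space of hyperplanes can be divided into $N_d(n)$ parts of constant type, and for some polytopes every such division needs $N_d(n)-O(n^2)$ parts.

Our second contribution concerns variable dimension. We prove the three conjectures stated at the end of \cite[Section 4]{BDM25}. As usual, $f_k$ counts $k$-dimensional faces.

\begin{theorem}\label{thm:hard}
Let $P$ be a rational polytope whose dimension is part of the input.
\begin{enumerate}
\item For each fixed $k\ge0$, it is NP-hard to find a hyperplane $H$ maximizing $f_k(P\cap H)$, when $P$ is given by its vertices.
\item It is $\#P$-hard to find a hyperplane maximizing the volume of the orthogonal projection of $P$ onto it, when $P$ is given by inequalities.
\item It is NP-hard to find a halfspace $H_0^+$ with the origin on its boundary maximizing $\vol(P\cap H_0^+)$, when $P$ is given by inequalities.
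\end{enumerate}
\end{theorem}

A weighted version of (i) for $k=0$ was proved in \cite{BDM25}, and the unweighted case is listed as open in \cite{DLT24}. Concerning (ii), Burger and Gritzmann \cite{BG00} showed that maximizing the volume of a projection is NP-hard already for simplices.

\medskip
\noindent{\bf Overview:}
Section~\ref{sec:cells} describes slices by sign vectors and contains the upper bounds. Theorem~\ref{thm:main}(i) is proved in Section~\ref{sec:fixed}, Theorem~\ref{thm:main}(ii) in Section~\ref{sec:growing}, and Theorem~\ref{thm:hard} in Section~\ref{sec:complexity}. For standard facts on polytopes, including Balinski's theorem and Gale diagrams, see \cite{Gru03,Zie95}.

\section{Slices and sign vectors}\label{sec:cells}

Let $P\subset\R^d$ be a $d$-polytope with vertex set $V$, where $|V|=n$. We identify faces with their vertex sets. A nonzero affine function $h$ defines a \emph{sign vector} $\sigma=(\sign h(v))_{v\in V}$ of $P$, and we call a vertex positive, zero or negative accordingly. A set $S\subseteq V$ splits as $S_+\cup S_0\cup S_-$. It is \emph{crossed} if $S_+$ and $S_-$ are both nonempty. A \emph{cell} of $P$ is a pair $\pm\sigma$ of sign vectors.

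\subsection{Faces of a slice}

The following description is standard; see for instance \cite[Section 2]{BBBP26}.

\begin{lemma}\label{lem:faces}
Let $H=\{h=0\}$. The map $F\mapsto F\cap H$ is a poset isomorphism from the faces of $P$ that are crossed or consist of zero vertices onto the faces of $P\cap H$. It lowers the dimension by one in the first case and preserves it in the second.
\end{lemma}

Thus the type of the slice depends only on the cell. We denote the slice by $P_\sigma$ and name its faces by the corresponding faces of $P$. If $P$ is simplicial and $d\ge4$, the lemma has three consequences that we use repeatedly.

\begin{enumerate}[label=\textup{(S\arabic*)}]
\item The vertices of $P_\sigma$ are the zero vertices and the crossed edges. Two of them are adjacent if and only if their union is a crossed triangle or an edge with two zero vertices.
\item A tetrahedron with signs $+,+,-,-$ gives a quadrilateral of $P_\sigma$, and all other $2$-faces are triangles. In particular, a zero vertex lies in no quadrilateral.
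\item Every face containing a crossed edge $e$ is crossed. Hence the vertex figure of $P_\sigma$ at $e$ has boundary complex $\lk(e)$, the link of $e$ in $\partial P$, and the degree of $e$ is the number of vertices of $\lk(e)$. An edge of $\lk(e)$ is crossed if and only if its union with $e$ gives a quadrilateral.
\end{enumerate}

\subsection{Counting cells}

The cells are the faces of the arrangement of the $n$ hyperplanes $\{h\mid h(v)=0\}$ in the $d$-dimensional projective space of affine functions. We say that $V$ is in \emph{general position} if any $d+1$ of its points are affinely independent. This means that the arrangement is simple.

\begin{lemma}[\cite{Buc43,Zas75}]\label{lem:count}
The polytope $P$ has at most $N_d(n)$ cells, with equality if $V$ is in general position.
\end{lemma}

To see this form of the classical formula, note that the last hyperplane of a simple arrangement cuts $N_{d-1}(n-1)$ faces into three. The sum defining $N_d(n)$ solves the resulting recursion $N_d(n)=N_d(n-1)+2N_{d-1}(n-1)$, with $N_0(n)=1$ and $N_d(d)=(3^d+1)/2$.

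One cell gives the empty set and $n$ cells give a point. Therefore $\tau_d(n)\le N_d(n)-n$, which proves both upper bounds in Theorem~\ref{thm:main}.

\begin{remark}\label{rmk:range}
For $d\le3$ the type of a slice is given by its number of vertices. So $\tau_2(n)=2$, and $\tau_3(n)=2n-4$ by \cite[Section 2]{DLT24}, where it is shown that the possible vertex numbers are $1,\dots,2n-4$ and that the cyclic polytope attains all of them.

If $n=d+2$, the signs of the unique affine dependence divide $V$ into at most three classes, and every permutation within the classes is a combinatorial automorphism. By Lemma~\ref{lem:faces} the type of a slice depends only on the number of vertices of each sign in each class. The same holds for $n=d+1$ with a single class. So $\tau_d(n)=O(n^6)$ for $n\le d+2$, whereas $N_d(n)\ge2^d$.
\end{remark}

\section{Fixed dimension}\label{sec:fixed}

In this section $d\ge4$ is fixed. We construct a polytope in general position for which all but $O(n^2)$ cells give pairwise non-isomorphic slices. Its boundary is the join of a long cycle $Z$ and a sphere $L$ of bounded size. A slice will reveal the signs along $Z$ up to rotation and reflection. To remove this ambiguity, we place a bounded number of vertices of $Z$ so that their signs form a recognizable pattern.

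\subsection{The construction}

\begin{lemma}\label{lem:R}
There is a simplicial polytope $R$ in the unit ball of $\R^{d-2}$, with the origin in its interior and any $d-2$ vertices linearly independent, such that:
\begin{enumerate}
\item if $d=4$, then $R$ is a regular $9$-gon centered at the origin, with no vertex on the first coordinate axis;
\item if $d\ge5$, then $R$ has no nontrivial combinatorial automorphism, and every hyperplane through the origin meets $d-1$ pairwise disjoint facets.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the case $k:=d-2\ge3$ needs an argument. Start with a simplicial polytope that approximates the unit ball and has very small facets. A hyperplane through the origin cuts its boundary in a sphere of dimension at least one, so it meets $d-1$ disjoint facets. This remains true after stacking very flat pyramids on facets, perturbing the vertices slightly, and rescaling.

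Fix a facet $G=\{v_1,\dots,v_k\}$ and a large integer $M$. For each $j=1,\dots,k$, stack $jM$ times, always on the facet other than $G$ that contains $G\setminus\{v_j\}$. The degree of $v_i$ grows by $M(\binom{k+1}2-i)$, while all other degrees stay bounded independently of $M$. So every automorphism fixes $G$ pointwise. Passing from facet to facet across ridges shows that it is the identity. A small generic perturbation gives the linear independence.
\end{proof}

Let $Y$ be the vertex set of $R$ and $L$ its boundary complex. By compactness, there is a small $\eta\in(0,\frac12)$ such that
\begin{equation}\label{eq:eta}
\text{for every unit vector $\bc$, at most $d-3$ vertices $y\in Y$ satisfy $|\ip\bc y|\le5\eta$.}
\end{equation}
Let $\cN$ be a finite set of unit vectors in $\R^{d-2}$ that has a point within distance $\eta$ of every unit vector, and put $\kappa=(2d+1)(2|\cN|+1)$.

Divide an initial segment $\{1,\dots,m_0\}$ of the integers into $4(\kappa+1)|\cN|$ consecutive \emph{runs}, of lengths $2,3,4,\dots$. Put $W_i=(-1)^r$ if $i$ lies in the run of length $r$. Group the runs into \emph{blocks} $B_\bg$, one for each $\bg\in\cN$, each made of $4(\kappa+1)$ consecutive runs. All these data depend only on $d$.

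Now let $n$ be large and $m=n-|Y|$. The indices $m_0<i\le m$ are called \emph{free}. For small $\delta,\eps>0$ put $\bs_i=\delta W_i\,\bg$ if $i\in B_\bg$, put $\bs_i=0$ if $i$ is free, and define
\[
\gamma(t)=(t,\,t^2,\,\eps t^3,\,\eps^2t^4,\dots,\,\eps^{d-2}t^d),\qquad
p_i=\gamma(t_i)+(0,0,\bs_i)\quad(1\le i\le m),
\]
where $|t_i-i|\le\eps$. Let $o$ be an interior point of the polygon $\conv\{(i,i^2)\mid 1\le i\le m\}$. For $y\in Y$ choose a point $\hat y\in\R^d$ within distance $\eps$ of $(o,y)$. Let $P$ be the convex hull of all points $p_i$ and $\hat y$.

For $\delta=\eps=0$ this is the free sum of a polygon and $R$. It is simplicial, and its boundary complex is the join $Z*L$, where $Z$ is the cycle $p_1,\dots,p_m$. We fix $\delta$ so small that the boundary complex is still $Z*L$ for all small $\eps$. We then take $\eps$ small in terms of $n$ and $\delta$. Finally, we choose the points $\hat y$ generically and the numbers $t_i$ one at a time, so that the vertices are in general position. This is possible because a translate of $\gamma$ meets each hyperplane in finitely many points. We identify $\hat y$ with $y$ in combinatorial statements, and we write $\sigma_i=\sigma(p_i)$.

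\begin{example}
Let $d=4$, so that $L$ is a cycle of length $9$. By (S3), a crossed edge of $L$ is a vertex of degree $m$ of the $3$-dimensional slice. The $2$-faces around it correspond to the edges of $Z$, and the quadrilaterals among them mark the sign changes along $Z$.
\end{example}

\subsection{Admissible sign vectors}

Write a nonzero affine function as $h(\bx)=a_0+a_1x_1+a_2x_2+\ip{\bc}{(x_3,\dots,x_d)}$. Then $f(t)=h(\gamma(t))$ is a nonzero polynomial of degree at most $d$. We call $h$ and its sign vector \emph{admissible} if both of the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item The polynomial $f$ has at least three roots in $[0,m+1]$, counted with multiplicity.
\item If $d=4$ and $Y_0\neq\emptyset$, then every zero vertex of $Z$ has one positive and one negative neighbor in $Z$.
\end{enumerate}

\begin{lemma}\label{lem:admissible}
Let $\eps$ be small enough.
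\begin{enumerate}
\item If $h$ satisfies \textup{(A1)}, then $\bc\ne0$. Scale $h$ so that $|\bc|=1$. Then $\sigma(y)=\sign\ip\bc y$ whenever $|\ip\bc y|>\eta$, and $\sigma=\sign\ip\bc\bg\cdot W$ on $B_\bg$ whenever $|\ip\bc\bg|>\eta$.
\item All but $O(n^2)$ sign vectors of $P$ are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Rolle's theorem, each of $f''$, $f'$ and $f$ has a root in $[0,m+1]$. This shows successively that $a_2$, $a_1$ and $a_0$ are $O_n(\eps|\bc|)$. Hence $\bc\ne0$, and for $|\bc|=1$ we get
\[
h(\hat y)=\ip\bc y+O_n(\eps),\qquad h(p_i)=\ip\bc{\bs_i}+O_n(\eps).
\]
It suffices to make the error terms smaller than $\delta\eta$.

(ii) Only $O(1)$ vertices are not free. If (A1) fails, the signs $\sign f(t_i)$ of the free vertices form one of $O(n^2)$ patterns.

Suppose now that $d=4$, that (A1) holds, and that (A2) fails. If $f$ had four roots in $[0,m+1]$, then $f'''(t)=6\eps c_1+24\eps^2c_2t$ would have a root there, and so $c_1=O_n(\eps)$. By Lemma~\ref{lem:R}(i) no vertex in $Y$ would be zero. Thus $f$ has exactly three roots in $[0,m+1]$. There are a zero vertex $y\in Y$ and a zero vertex $p_i$ with $\sigma_{i-1}\sigma_{i+1}\ge0$.

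If $i\le m_0+1$ or $i=m$, there are $O(1)$ choices of the pair $(y,p_i)$. For each choice, the cells in which both vertices are zero are the $O(n^2)$ faces of a planar line arrangement. For all other $i$, the polynomial $f$ has at least two roots in $[t_{i-1},t_{i+1}]$. Then $i$ and the position of the remaining root determine the signs of the free vertices up to $O(1)$ possibilities. This again gives $O(n^2)$ sign vectors.
\end{proof}

Together with \eqref{eq:eta} and Lemma~\ref{lem:R}, part (i) shows that an admissible sign vector has the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item We have $|Y_0|\le d-3$. Moreover $\sigma=W$ on some block, since $\ip\bc\bg\ge1-\eta$ for some $\bg\in\cN$. In particular $Z$ has a crossed edge.
\item If $d\ge5$, then $L$ has two disjoint crossed facets without zero vertices. Indeed, among $d-1$ disjoint facets meeting $\bc^\perp$, at least two avoid the vertices in \eqref{eq:eta}.
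\item If $d=4$ and $\eta$ is small, then $Y_+$ and $Y_-$ are arcs of the $9$-gon. Their sizes are $4$ and $5$, in some order, if $Y_0=\emptyset$. Otherwise both have size $4$.
\end{enumerate}

The next lemma explains the purpose of the blocks.

\begin{lemma}\label{lem:marker}
Let $\sigma,\sigma'$ be admissible. Let $\rho$ be an automorphism of $Z$ that maps the edges crossed by $\sigma$ onto those crossed by $\sigma'$. Then $\rho$ is the identity. Moreover, there is an index $j$ such that each of $\sigma,\sigma'$ equals $\pm(+,+,-,-)$ on $p_{j-1},p_j,p_{j+1},p_{j+2}$.
\end{lemma}

\begin{proof}
Let $F$ and $\bc'$ be the polynomial and the unit vector belonging to $\sigma'$, so that $\sigma'_i$ is the sign of $F(t_i)+\ip{\bc'}{\bs_i}$. The $2|\cN|+1$ polynomials $F$ and $F\pm\delta\ip{\bc'}\bg$, for $\bg\in\cN$, are nonconstant of degree at most $d$. Delete from $Z$ every edge that leaves a block. Delete also every edge $\{p_i,p_{i+1}\}$ for which $[t_i,t_{i+1}]$ contains a root of one of these polynomials. At most $\kappa$ edges are deleted. On each remaining path, $\sigma'$ is constant or equal to $\pm W$.

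Take a block on which $\sigma=W$, and split it into $\kappa+1$ groups of four consecutive runs. At least one group is mapped by $\rho$ into a single remaining path. This group contains exactly three crossed edges. So $\sigma'=\pm W$ on that path, and $\rho$ maps the two middle runs of the group onto runs. Since all runs have different lengths, $\rho$ maps each of these two runs to itself. Hence it fixes both endpoints of the edge $\{p_j,p_{j+1}\}$ between them, and it is the identity. The last claim holds because the runs have length at least two.
\end{proof}

\subsection{Reading the signs from the slice}

\begin{prop}\label{prop:fixed}
Let $n$ be large. If $\sigma,\sigma'$ are admissible and $P_\sigma$ is combinatorially equivalent to $P_{\sigma'}$, then $\sigma'=\pm\sigma$.
\end{prop}

\begin{proof}
Let $\phi\colon P_\sigma\to P_{\sigma'}$ be a combinatorial isomorphism.

\smallskip
\emph{Step 1: the cycle $Z$.}
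Call a crossed edge of $L$ a \emph{hub}. A hub has all of $Z$ in its link, and it forms a quadrilateral with any crossed edge of $Z$. Every other crossed edge has at most $|Y|+2<m$ vertices in its link. By (S2) and (S3), the hubs are exactly the vertices of the slice that have degree at least $m$ and lie in a quadrilateral. So $\phi$ maps hubs to hubs.

Fix a hub $u$ of $\sigma$, which exists by (P2) and (P3). For $d\ge5$ take it in one of the two facets from (P2). Put $u'=\phi(u)$. By (S3), $\phi$ induces an isomorphism $Z*\lk_L(u)\to Z*\lk_L(u')$ that preserves crossed edges. In these complexes the vertices of $Z$ have at most $|Y|$ neighbors, and all other vertices have at least $m$. The isomorphism therefore restricts to an automorphism of $Z$, which is the identity by Lemma~\ref{lem:marker}. In particular, $\sigma$ and $\sigma'$ cross the same edges of $Z$.

Replacing $\sigma$ or $\sigma'$ by its negative if necessary, we may assume that both equal $(+,+,-,-)$ on $p_{j-1},\dots,p_{j+2}$. We will show that $\sigma=\sigma'$. Write $u=\{x,y\}$ and $u'=\{x',y'\}$, with $x$ positive for $\sigma$ and $x'$ positive for $\sigma'$. The triangle $u\cup\{p_i\}$ gives an edge of $P_\sigma$ from $u$ to the vertex
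\[
q_i=\begin{cases}\{p_i,y\}&\text{if }\sigma_i=+,\\ p_i&\text{if }\sigma_i=0,\\ \{p_i,x\}&\text{if }\sigma_i=-.\end{cases}
\]
Define $q_i'$ in the same way from $u'$ and $\sigma'$. Then $\phi(q_i)=q_i'$ for all $i$.

\smallskip
\emph{Step 2: the sphere $L$.}
The crossed edge $e=\{p_j,p_{j+1}\}$ is the fourth vertex of the quadrilateral containing $u,q_j,q_{j+1}$. Hence $\phi(e)=e$. Since $\lk(e)=L$, the map $\phi$ induces an automorphism $\alpha$ of $L$ that takes the edges crossed by $\sigma$ to those crossed by $\sigma'$.

Consider the neighbor of $e$ in the slice that corresponds to $v\in Y$. If $v$ is zero, this neighbor is $v$ itself, and it lies in no quadrilateral. Otherwise it is a crossed edge $\{v,p\}$ with $p\in e$, and it does lie in a quadrilateral. Indeed, $v$ has at least $d-2>|Y_0|$ neighbors in $L$, so it has a nonzero one, and $p$ has neighbors of both signs in $Z$. Thus $\alpha$ takes zero vertices to zero vertices and nonzero vertices to nonzero vertices.

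By Balinski's theorem the graph of $R$ is $(d-2)$-connected, so it remains connected when $Y_0$ is removed. It follows that $\sigma'\circ\alpha=\pm\sigma$ on $Y$. The neighbor of $e$ corresponding to $x$ is $q_{j+1}$, and it is mapped to $q'_{j+1}=\{p_{j+1},x'\}$. Hence $\alpha(x)=x'$, and
\begin{equation}\label{eq:alpha}
\sigma'\circ\alpha=\sigma\quad\text{on }Y.
\end{equation}
Each hub is opposite to $e$ in a quadrilateral, and each zero vertex of $Y$ is a neighbor of $e$. So $\phi$ acts on all of these as $\alpha$ does.

\smallskip
\emph{Step 3: conclusion for $d\ge5$.}
Here $\alpha$ is the identity by Lemma~\ref{lem:R}. So $\sigma=\sigma'$ on $Y$, and $\phi$ fixes every hub. By (S1), the hubs adjacent to $q_i$ are those containing $y$ if $\sigma_i=+$, those containing $x$ if $\sigma_i=-$, and all hubs if $\sigma_i=0$. The facets in (P2) have at least three vertices. They provide a hub sharing exactly one vertex with $u$ and a hub disjoint from $u$. So these three sets of hubs are different, and $\phi(q_i)=q_i'$ gives $\sigma_i=\sigma_i'$.

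\smallskip
\emph{Step 4: conclusion for $d=4$.}
By (P3), the slice has exactly one vertex $u_2\neq u$ that comes from $L$. It is either a second hub or the zero vertex of $Y$, and $\phi$ maps it to the corresponding vertex of $P_{\sigma'}$. The arcs $Y_\pm$ have at least four vertices, so by (S1) the vertex $q_i$ is adjacent to $u_2$ if and only if $\sigma_i=0$. Hence $\sigma$ and $\sigma'$ have the same zeros on $Z$, as well as the same crossed edges.

We walk around $Z$, starting from $p_{j-1},p_j$. Suppose that $\sigma$ and $\sigma'$ agree at $p_{i-1}$ and $p_i$. If $\sigma_i\neq0$, they clearly agree at $p_{i+1}$. If $\sigma_i=0$ and $Y_0\ne\emptyset$, then (A2) gives $\sigma_{i+1}=-\sigma_{i-1}=\sigma'_{i+1}$. If $\sigma_i=0$ and $Y_0=\emptyset$, then (S1) gives
\[
\deg q_i=2+\beta(\sigma_{i-1})+\beta(\sigma_{i+1}),\qquad\text{where }\ \beta(+)=|Y_-|,\quad \beta(-)=|Y_+|,\quad \beta(0)=1.
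\]
The function $\beta$ is injective by (P3), and it is the same for $\sigma'$ by \eqref{eq:alpha}. So again $\sigma_{i+1}=\sigma'_{i+1}$. Thus $\sigma=\sigma'$ on $Z$.

Let $\bc,\bc'$ be the unit vectors belonging to $\sigma,\sigma'$, and suppose that $|\bc-\bc'|>4\eta$. Take $\bg\in\cN$ within $\eta$ of $(\bc-\bc')/|\bc-\bc'|$. Then $\ip\bc\bg>\eta$ and $\ip{\bc'}\bg<-\eta$, so $\sigma=-\sigma'$ on $B_\bg$, a contradiction. Hence $|\bc-\bc'|\le4\eta$. By \eqref{eq:eta} and Lemma~\ref{lem:admissible}(i), the vectors $\sigma$ and $\sigma'$ differ in at most one vertex of $Y$. By \eqref{eq:alpha} they have equally many entries of each sign on $Y$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
The polytope $P$ has $N_d(n)$ cells by Lemma~\ref{lem:count}. All but $O(n^2)$ of them are admissible by Lemma~\ref{lem:admissible}. These give pairwise non-isomorphic slices by Proposition~\ref{prop:fixed}.
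\end{proof}

\section{Growing dimension}\label{sec:growing}

The number of vertices that are not free in Section~\ref{sec:fixed} grows quickly with $d$. To obtain a bound that is uniform in $d$, we use neighborly polytopes instead.

\subsection{Slices of neighborly polytopes}

The following lemma rests on the classical description of the isomorphisms between line graphs of complete bipartite graphs.

\begin{lemma}\label{lem:rook}
Suppose that any three vertices of $P$ form a face. Let $\sigma,\sigma'$ be sign vectors, each with at least two positive and two negative entries, such that $P_\sigma$ and $P_{\sigma'}$ are combinatorially equivalent. Then there is a permutation $\pi$ of $V$ with $\sigma'\circ\pi=\pm\sigma$ such that a set $S$ crossed by $\sigma$ is a face if and only if $\pi(S)$ is a face.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:faces}, the vertex set of $P_\sigma$ is $V_0\cup(V_+\times V_-)$. A vertex in $V_0$ is adjacent to all others. Two pairs in $V_+\times V_-$ are adjacent if and only if they share an entry, so no pair is adjacent to all others. An isomorphism $\phi$ therefore maps zero vertices to zero vertices and pairs to pairs.

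The maximal cliques in the grid $V_+\times V_-$ are its rows and columns. Two of them are disjoint if and only if both are rows or both are columns. So $\phi$ preserves or exchanges these two families. Hence it is induced by a permutation $\pi$ with $\sigma'\circ\pi=\pm\sigma$. Finally, a crossed set $S$ is a face of $P$ if and only if $S_0\cup(S_+\times S_-)$ is the vertex set of a face of $P_\sigma$, and likewise for $\sigma'$.
\end{proof}

\subsection{A subdivided cyclic polytope}\label{sec:cyclic}

Let $C(m,d)$ be the cyclic polytope on the vertex set $[m]=\{1,\dots,m\}$, where $m\ge d+3$, and let $k=\lfloor d/2\rfloor$. Its sign vectors are those of nonzero polynomials of degree at most $d$, evaluated at $1,\dots,m$. A \emph{segment} of $S\subsetneq[m]$ is a maximal set of consecutive integers in $S$. It is \emph{inner} if it contains neither $1$ nor $m$. Let $\omega(S)$ be $|S|$ plus the number of inner segments of odd size. By Shephard's form of Gale's evenness condition \cite{She68}, the set $S$ is a face if and only if $\omega(S)\le d$.

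A \emph{missing face} is an inclusion-minimal set of vertices that is not a face. Call a set \emph{sparse} if it contains no two consecutive integers. Taking every other element of each segment, starting from its inner end if it contains $1$ or $m$, we find in any $S$ a sparse subset with the same value of $\omega$. For sparse $I$ we have $\omega(I)=2|I|-|I\cap\{1,m\}|$. So the missing faces of $C(m,d)$ are the following:
\begin{itemize}[itemsep=1pt]
\item for $d=2k$, the sparse $(k+1)$-sets that do not contain both $1$ and $m$;
\item for $d=2k+1$, the sparse $(k+1)$-sets that contain neither $1$ nor $m$, and the sparse $(k+2)$-sets that contain both.
\end{itemize}
Let $\Gamma(m,d)$ be the path $1,2,\dots,m$ together with the edge $\{1,m\}$ if $d$ is even, and together with the edges $\{1,m-1\}$ and $\{2,m\}$ if $d$ is odd. No missing face contains an edge of $\Gamma(m,d)$.

A vector in $\{+,0,-\}^m$ is \emph{$K$-mixed} if at least $K$ of the pairs $\{i,i+1\}$ have signs $++$ and at least $K$ have signs $--$. A set is \emph{doubly crossed} if it has at least two positive and two negative elements.

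\begin{lemma}\label{lem:missing}
Let $d\ge12$, and let $\sigma\in\{+,0,-\}^m$ be $5$-mixed. Any two nonadjacent vertices $u,v$ of $\Gamma(m,d)$ lie in a doubly crossed missing face of $C(m,d)$.
\end{lemma}

\begin{proof}
Let $d$ be even. The vertices $u,v$ divide the cycle $\Z/m$ into two arcs of length at least two. Traverse each arc in steps of length two, with one step of length three if needed, and let $J\ni u,v$ be the set of points visited. Then $J$ is independent in the cycle and misses at most two of its edges. So $|J|\ge(m-2)/2$, which gives $|J|\ge k+1$. Every $(k+1)$-subset of $J$ is a missing face.

Let $d$ be odd. The same construction in the cycle $\{0,1,\dots,m\}$ gives an independent set $J\ni u,v$ that misses at most two edges and has $|J|\ge k+2$. We claim that we can arrange $0\in J$ or $\{1,m\}\subseteq J$. Otherwise $0$ lies inside a step of length three, from $m-1$ to $1$ or from $m$ to $2$. The ends of this step are adjacent in $\Gamma(m,d)$, so one of them is neither $u$ nor $v$. Move that end one place into the step. This proves the claim, and it changes neither $|J|$ nor the number of edges missed. If $0\in J$, every $(k+1)$-subset of $J\setminus\{0\}$ is a missing face. If $1,m\in J$, every $(k+2)$-subset containing $1$ and $m$ is a missing face.

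In all cases $J$ meets at least three pairs with signs $++$, so it has two positive elements. Likewise it has two negative elements. Since $k\ge6$, we can choose the missing face to contain these four elements together with $u$ and $v$.
\end{proof}

Now let $d\ge18$ and $m=n-1\ge d+3$. Consider the face
\[
G=\{1,2,3,4,6,7\}
\]
of $C(m,d)$. Choose a generic point $w$ that is beyond the facets containing $G$ and beneath all other facets. Let $P=\conv(C(m,d)\cup\{w\})$. Its $n$ vertices are in general position, and its boundary is the stellar subdivision of $\partial C(m,d)$ at $G$.

\begin{prop}\label{prop:cyclic}
Let $\sigma,\sigma'$ be sign vectors of $P$ that are $12$-mixed on $[m]$. If $P_\sigma$ and $P_{\sigma'}$ are combinatorially equivalent, then $\sigma'=\pm\sigma$.
\end{prop}

\begin{proof}
For $T\subsetneq[m]\setminus G$ we have $\omega(T\cup G)=6+\omega'(T)$, where $\omega'$ is computed in the ordered set $\{5,8,9,\dots,m\}$. So the link of $G$ is the boundary of $C(m-6,d-6)$ on this ordered set. Its missing faces have at most $k-1$ elements, so they are faces of $C(m,d)$. By the definition of a stellar subdivision, the missing faces of $P$ are therefore:
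\begin{itemize}[itemsep=1pt]
\item the set $G$;
\item the missing faces of $C(m,d)$;
\item the sets $T\cup\{w\}$, where $T$ is a missing face of the link of $G$.
\end{itemize}
All of these except $G$ have at least $k-1\ge8$ elements. In particular, Lemma~\ref{lem:rook} applies and gives a permutation $\pi$. If $S$ is doubly crossed, then $S$ and all sets $S\setminus\{v\}$ are crossed. Hence $\pi$ maps the doubly crossed missing faces for $\sigma$ onto those for $\sigma'$.

Let $\Gamma^*$ be obtained from $\Gamma(m,d)$ by joining $w$ to the elements of $G$. We claim that two vertices are adjacent in $\Gamma^*$ if and only if they lie in no doubly crossed missing face with more than six elements.

An edge of $\Gamma^*$ lies in no missing face of $C(m,d)$. It lies in no set $T\cup\{w\}$ either, because it meets $G$ or has the form $\{i,i+1\}$ with $i\ge8$. Conversely, for two nonadjacent vertices in $[m]$ we apply Lemma~\ref{lem:missing}. For the pair $w,v$ with $v\in[m]\setminus G$, note that the restriction of $\sigma$ to $\{5,8,9,\dots,m\}$ is $5$-mixed. We apply Lemma~\ref{lem:missing} in $C(m-6,d-6)$ to $v$ and any vertex not adjacent to it, and then add $w$. This proves the claim, and the same proof works for $\sigma'$.

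So $\pi$ is an automorphism of $\Gamma^*$. It fixes $w$, the only vertex of degree six, and hence it preserves $G$. The graph induced on $G$ consists of the paths $1,2,3,4$ and $6,7$. The only vertex of $[m]\setminus G$ adjacent to both paths is $5$. Thus $\pi$ fixes $1,\dots,7$, and then successively $8,9,\dots,m$. So $\pi$ is the identity and $\sigma'=\pm\sigma$.
\end{proof}

It remains to show that almost all sign vectors are mixed.

\begin{lemma}\label{lem:mixed}
For $d\ge18$ and $m\ge d+3$, let $b$ be the number of sign vectors of $C(m,d)$ that are not $12$-mixed. Then $b=O(N_d(m)/m^2)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
\emph{Small $d$.} Suppose that $\sigma$ has fewer than $12$ pairs with signs $--$. It comes from a polynomial with at most $d$ roots. So it has at most $d$ zeros and at most $d+12$ negative entries. Each inner segment of the set of nonpositive entries accounts for two roots, so there are at most $k$ inner segments. The vector $\sigma$ is determined by their starting points and by a word of length at most $3d+13$ in the letters $0$, $-$ and a separator, which lists the contents of all segments. The case of few pairs $++$ is symmetric. Hence
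\[
b\le2\cdot3^{3d+14}\sum_{i\le k}\binom mi\le A^d\Big(\frac md\Big)^{d/2}
\]
for an absolute constant $A\ge1$. Since $N_d(m)\ge(m/d)^d$, we get $b/N_d(m)\le(A^2d/m)^{d/2}$. The last expression decreases in $d$ for $d\le\theta m$, where $\theta=1/(eA^2)$. In this range it is therefore at most $(4A^2/m)^2$.

\smallskip
\emph{Large $d$.} Let $d>\theta m$. We encode sign vectors by words in $\{\mathsf s,\mathsf f,\mathsf z\}^m$, using a state that is initially $+$. The letter $\mathsf s$ writes the state. The letter $\mathsf f$ flips the state and then writes it. The letter $\mathsf z$ writes $0$ and flips the state. This is a bijection onto $\{+,0,-\}^m$. The \emph{weight} of a word is its number of letters other than $\mathsf s$.

Up to sign, every sign vector of $C(m,d)$ has weight at most $d$. To see this, normalize its polynomial to be positive just left of $1$. Let $r_i$ be the number of roots in $[1,i]$, with multiplicity, and $j_i$ the weight of the first $i$ letters. Then $j_i\le r_i$ by induction: a letter $\mathsf z$ comes with a new root, and at a letter $\mathsf f$ we have $j_i\le r_i+1$ and $(-1)^{j_i}=\sigma_i=(-1)^{r_i}$.

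Put $p=\min(d/m,2/3)$. Choose the letters independently, with probability $p/2$ for each of $\mathsf f$ and $\mathsf z$. As $p/2\le1-p$, every word of weight at most $d$ has probability at least $q=(p/2)^d(1-p)^{m-d}$. The weight is binomially distributed, and its most likely value has probability at least $1/(m+1)$. If $p=d/m$, this value is $d$. Otherwise it is at most $d$, and all words have probability $q$. In both cases
\[
\frac1{m+1}\le q\sum_{j\le d}2^j\binom mj=q\big(N_d(m)+N_{d-1}(m)\big)\le2qN_d(m),
\]
where the last step holds because every sign vector of $C(m,d-1)$ is one of $C(m,d)$.

Cut the word into $\lfloor m/4\rfloor$ disjoint pieces of length four. Each piece equals $\mathsf{ssfs}$ with probability at least $p/54\ge\theta/54$, independently of the others. Such a piece produces both a pair $++$ and a pair $--$. By Chernoff's bound, the resulting vector fails to be $12$-mixed with probability $O(e^{-cm})$, for an absolute $c>0$. Therefore $b=O(e^{-cm}/q)=O(me^{-cm}N_d(m))$.
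\end{proof}

\subsection{Polytopes with \texorpdfstring{$d+3$}{d+3} vertices}\label{sec:gale}

\begin{prop}\label{prop:gale}
There is an absolute constant $c>0$ such that $\tau_{n-3}(n)\ge(1-O(e^{-cn}))\,3^n/2$.
\end{prop}

\begin{proof}
Let $n$ be large and let $q\in\{n-3,n-4\}$ be odd. Let $\bg_i$, for $i\in\Z/q$, be the vertices of a regular $q$-gon centered at the origin, in cyclic order. Let $A$ be the set $\{0,2,6\}$ or $\{0,2,6,14\}$, whichever has $n-q$ elements. Every open halfplane bounded by a line through the origin contains at least $(q-1)/2\ge4$ of the $\bg_i$. So the vectors $\bg_i$, together with $-\bg_a$ for $a\in A$, form a Gale diagram of an $(n-3)$-polytope $P$ in which any three vertices form a face. The facets of $P$ are the complements of the \emph{positive circuits}. These are the antipodal pairs and the triples whose convex hull has the origin in its interior.

We show that $P$ has no nontrivial automorphism. Two linearly independent vectors $\bu,\bu'$ of the diagram lie in a common positive circuit if and only if the open cone spanned by $-\bu,-\bu'$ contains a vector of the diagram. Since $A$ has no two consecutive elements, this fails exactly when one of them is some $-\bg_a$ and the other is one of the two polygon vertices next to it. So the vectors $-\bg_a$ are the only ones that fail to share a positive circuit with two other vectors. An automorphism therefore permutes the $\bg_i$. It preserves $A$, because it preserves antipodal pairs. The number of positive circuits inside the $q$-gon that contain $\bg_i$ and $\bg_j$ is the cyclic distance between $i$ and $j$. So the automorphism acts as a symmetry of the $q$-gon. The gaps of $A$ have different lengths, so it is the identity.

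Every facet misses at most three vertices. A sign vector with at least four positive and four negative entries therefore crosses all facets. For two such sign vectors with isomorphic slices, the permutation from Lemma~\ref{lem:rook} permutes the facets, so it is the identity. Hence these cells give pairwise non-isomorphic slices.

The sign vectors of $P$ are those of the nonzero linear dependences of the Gale diagram. So $\sigma\in\{+,0,-\}^n$ is a sign vector of $P$ whenever the vectors with sign $+$ positively span the plane. If they do not, some $(q-1)/2$ consecutive $\bg_i$ are all nonpositive. For a uniformly random $\sigma$ this has probability at most $q(2/3)^{(q-1)/2}$. The probability of having fewer than four positive or fewer than four negative entries is also exponentially small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By increasing $C$ we may assume that $n$ is large. For $4\le d\le17$ the claim follows from part (i), since $N_d(n)=\Omega(n^4)$. For $n=d+3$ it follows from Proposition~\ref{prop:gale}, since $N_d(n)\le3^n/2$.

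Let $d\ge18$ and $n\ge d+4$, and take $P$ as in Section~\ref{sec:cyclic}. It has $N_d(n)$ cells. Each sign vector of $C(n-1,d)$ has at most three extensions to $w$. By Lemma~\ref{lem:mixed}, all but $O(N_d(n)/n^2)$ cells are $12$-mixed on $[n-1]$. These give pairwise non-isomorphic slices by Proposition~\ref{prop:cyclic}.
\end{proof}

\section{Computational complexity}\label{sec:complexity}

For fixed $d$, the cells of $P$ can be listed with $O(n^d)$ arithmetic operations \cite{EOS86}. An algorithm that examines one slice of each type thus needs to visit only $O(n^d)$ cells. By Theorem~\ref{thm:main}, for $d\ge4$ a list of all types can have length $\Omega(n^d)$.

We turn to variable dimension and prove Theorem~\ref{thm:hard}. In parts (i) and (ii) a rational optimal hyperplane exists, and we ask for one. In part (iii) the optimum need not be rational. There our reduction uses only the signs that the normal vector takes on given $\pm1$-vectors, and it tolerates an exponentially small error in the volume.

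\subsection{Slices with many faces}

\begin{proof}[Proof of Theorem~\ref{thm:hard}\textup{(i)}]
We reduce from the problem of deciding whether a graph on $[N]$, with $E\ge1$ edges, has an independent set of a given size $s\le N$. We first use a familiar encoding of independent sets by halfspaces (compare \cite{GKKN18}). In $\R^N$, give weight $1$ to each unit vector $\be_i$, weight $N+1$ to the midpoint $(\be_i+\be_j)/2$ of each edge, and weight $w_0=N-2s+(N+1)E\ge1$ to the origin. The total weight is $2(w_0+s)$.

A hyperplane avoiding these points bisects the weight if and only if the side of the origin contains exactly $s$ unit vectors and no midpoint. These unit vectors then form an independent set. Conversely, an independent set $S$ of size $s$ gives such a hyperplane: take the affine function with value $-1$ at the origin and at $\be_i$ for $i\in S$, and value $3$ at the other unit vectors.

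For each point $p$ of weight $w_p$, let $C_p$ be a cyclic polytope of dimension $2k+2$ with $(2k+6)w_p$ vertices. Place it in its own coordinate space, with the barycenter of its vertices at the origin. Let $P$ be the convex hull of the \emph{clusters} $\{p\}\times C_p$ in $\R^N\times\prod_p\R^{2k+2}$, and let $n$ be its number of vertices. The construction has polynomial size.

Choose a proper or empty face of each $C_p$, and a linear function that is at most $1$ on $C_p$ with equality exactly on that face. The sum of these functions shows that the union of the chosen faces is a face of $P$, and this face is a simplex. Every other face of $P$ contains a whole cluster, so its dimension is at least $2k+2$. Put $r=k+2$. It follows that the faces of dimension at most $k+1$ are all sets of at most $r$ vertices, except for the missing faces of the clusters. These have exactly $r$ vertices.

Let a hyperplane $H$ have $n_+,n_0,n_-$ vertices of each sign, where we may assume $n_+\ge1$. By Lemma~\ref{lem:faces},
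\begin{align*}
f_k(P\cap H)&\le\binom nr-\binom{n_++n_0}r-\binom{n_-+n_0}r+\binom{n_0}r+\binom{n_0}{r-1}\\
&\le\binom nr-\binom{n_+}r-\binom{n-n_+}r\ \le\ \binom nr-2\binom{n/2}r .
\end{align*}
The first inequality is an equality if and only if no missing face of a cluster is crossed. The difference in the second inequality is $\binom{n_++n_0}r-\binom{n_+}r-\binom{n_0+1}r$. It counts the $r$-subsets of $V_+\cup V_0$ that lie neither in $V_+$ nor in $V_0\cup\{v\}$, for a fixed $v\in V_+$. The third inequality is an equality only if $n_+=n/2$, and in that case the second is an equality only if $n_0=0$.

By the first paragraph of the proof of Lemma~\ref{lem:missing}, which holds in every even dimension, any two vertices of a cluster that are not cyclically consecutive lie in a missing face. So the final bound is attained if and only if $H$ contains no vertex, bisects the vertex set, and splits no cluster. The barycenters of the clusters are the weighted points. Hence such an $H$ exists if and only if the weighted points can be bisected. An optimal hyperplane therefore decides whether the graph has an independent set of size $s$.
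\end{proof}

\subsection{Projections and halfspaces}

\begin{proof}[Proof of Theorem~\ref{thm:hard}\textup{(ii)}]
For positive integers $a_1,\dots,a_N,b$ put
\[
v_j=\vol\{\bx\in[0,1]^j\mid a_1x_1+\dots+a_jx_j\le b\},\qquad v_0=1.
\]
Computing $v_N$ is $\#P$-hard \cite{DF88}. Let $P=\{\bx\in[0,1]^{j+1}\mid a_1x_1+\dots+a_jx_j\le b\}$, where $1\le j\le N$. Let $A_i$ and $B_i$ be the $j$-dimensional volumes of $P\cap\{x_i=0\}$ and $P\cap\{x_i=1\}$, so that $A_i\ge B_i$. The outer unit normals of the facets, weighted by volume, add up to zero. So the remaining facet, if there is one, has weighted normal $A-B$. By Cauchy's projection formula, the projection along a unit vector $\bu$ has volume
\[
\frac12\sum_i(A_i+B_i)|u_i|+\frac12|\ip\bu{A-B}|\ \le\ \sum_iA_i|u_i|\ \le\ |A|,
\]
with equality for $\bu=A/|A|$. Hence every optimal direction satisfies $|u_i|=A_i/|A|$ for all $i$. In particular $|u_{j+1}/u_j|=A_{j+1}/A_j=v_j/v_{j-1}$. The product of these ratios for $j=1,\dots,N$ is $v_N$.
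\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}\textup{(iii)}]
Let $\mathcal E$ be a nonempty family of nonempty subsets of $[N]$, and let $\mu$ be the smallest size of a set that meets all its members. It is NP-hard to approximate $\mu$ within any constant factor \cite{RS97}. We encode this problem by homogeneous inequalities, in the spirit of \cite{AK98}.

Let $d=N+1$, with coordinates $0,\dots,N$. Consider the following distinct vertices of the cube $[-1,1]^d$:
\[
\bs_v=\one-2\be_v\quad(v\in[N]),\qquad \bt_E=-\one+2\sum_{v\in E}\be_v\quad(E\in\mathcal E\cup\{\emptyset\}).
\]
Put $\eps=1/(6N^2+6)$ and $\nu=\eps^d/d!$. Obtain $P$ from the cube by cutting off the corner simplex with legs $\eps$ at each $\bs_v$ and the corner simplex with legs $3\eps$ at each $\bt_E$. These corners are disjoint, and their volumes are $\nu$ and $3^d\nu$. For $H_0^+=\{\bx\mid\ip\bu\bx\le0\}$ we have $\vol(P\cap H_0^+)=2^{d-1}-\Lambda(\bu)$, where $\Lambda(\bu)$ is the total volume of the corners inside $H_0^+$.

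Let $X$ be an optimal hitting set. Put $u_v=N$ for $v\in X$ and $u_v=-1$ for $v\in[N]\setminus X$, and choose $u_0$ so that $\ip\bu\one=-1$. Then $\ip\bu{\bt_E}\ge1$ for all $E$, and $\ip\bu{\bs_v}=1$ for $v\notin X$. Since $\|\bu\|_\infty\le N^2+1$, the corners at all these vertices miss $H_0^+$. Thus $\min\Lambda\le\mu\nu$.

Now let $\bu$ be optimal up to an additive error $\nu$, so that $\Lambda(\bu)\le2\mu\nu$. The centroid of a corner is a positive multiple of its vertex. By Gr\"unbaum's inequality \cite{Gru60}, a halfspace that contains the centroid of a convex body contains at least a fraction $1/e$ of its volume. So if a vertex lies in $H_0^+$, then at least $1/e$ of its corner does. As $3^d/e>2N$, no $\bt_E$ lies in $H_0^+$. The identity
\[
\bt_E+\sum_{v\in E}\bs_v+(|E|-1)\,\bt_\emptyset=0
\]
then shows that $X'=\{v\mid\ip\bu{\bs_v}\le0\}$ meets every $E\in\mathcal E$. Moreover $|X'|\,\nu/e\le2\mu\nu$. So $X'$ is a hitting set of size at most $2e\mu$.
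\end{proof}

We have not determined $\tau_d(n)$ exactly. For fixed $d\ge4$, Theorem~\ref{thm:main} places the number of unavoidable coincidences between $n$ and $O(n^2)$.

\begin{question}
For fixed $d\ge4$, what is the order of magnitude of $N_d(n)-\tau_d(n)$?
\end{question}

\end{document}
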